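\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{Cube-root law for the reentrant phase boundary of branching annihilating random walks with one and two offspring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional branching annihilating random walks that hop with probability $p$ and otherwise produce one offspring or, with relative probability $r$, two symmetrically placed offspring. Their reentrant phase diagram is known from simulations. We locate its boundary rigorously, up to constant factors, for all $r<1$. The walkers survive if $p<c_1(1-r)^{1/3}$ and die out if $p>c_2(1-r)^{1/3}$, so the boundary falls to zero with the exact exponent $1/3$. For arbitrary rates $h,b,s$ of hopping, one-offspring branching and two-offspring branching, the system is active when $b(h+b+s)^2/h^3$ is large and absorbing when it is small. We also find the asymptotically exact decay rate in the absorbing phase, and prove the whole sequence vacuum--active--vacuum when one-offspring branching is slowed down. With dynamic instead of static branching, we prove survival at small $p$ uniformly in $r$.
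\end{abstract}

\maketitle

\section{Introduction}

Phase transitions into absorbing states are studied mostly by simulation and field theory~\cite{Hin,CT}. Rigorous information on their phase boundaries is especially scarce when particles annihilate. Adding a particle can then reduce the later population, and the usual monotone comparisons fail.

Branching annihilating random walks (BAW) are the standard example~\cite{TT}. For one offspring, Bramson and Gray proved survival at slow hopping and extinction at fast hopping~\cite{BG}. Sudbury later gave explicit survival conditions for general two-site rules~\cite{Sud00}. Two offspring placed on opposite sides of the parent ({\em static branching}) behave differently. This model is solvable, and even populations die out at every positive hopping rate~\cite{Sud90,ALR,MSS}. If both offspring are placed on the same side ({\em dynamic branching}), there is an active phase, as Sturm and Swart proved~\cite{SS}.

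Kwon and Park~\cite{KP} mixed one- and two-offspring branching, giving the latter a relative probability $r$. In their simulations of static branching, the critical hopping probability rises from $0.107$ at $r=0$ to $0.148$ at $r=0.75$. It is still $0.125$ at $r=0.95$, although it vanishes at $r=1$. Increasing $r$ can therefore take the system from the vacuum into the active phase and then, by a second transition, back to the vacuum. They saw no second transition with dynamic branching. Later numerical work examined how a parity-conserving critical point moves when parity is weakly broken~\cite{PP,OM}. For the dynamic model the shift scales as $(1-r)^{1/\phi}$ with $\phi=4.6(2)$~\cite{PP}. For the static model we know of no proof of the second transition, and of no prediction for the shape of the boundary near $r=1$.

Here we prove that the second transition occurs and that the static boundary is of order $(1-r)^{1/3}$, so that $\phi=3$ exactly. This follows from a criterion valid for all values of the three elementary rates. The proofs use the duality of cancellative systems~\cite{Grif} and comparison with oriented percolation~\cite{Dur}, which was applied to annihilating systems in Refs.~\cite{BDD,SS}. The new ingredients are two Lyapunov functions that remain effective as the relevant length scales diverge.

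Section~II states the results for static branching and describes the dual process. The absorbing phase is treated in Sec.~III and the active phase in Sec.~IV. Section~V deals with dynamic branching, and Sec.~VI sums up and lists what remains unproved.

\section{The BAW model with one and two offspring: Static branching}

Let $\eta_t^A\subset\Z$ be the set of walkers at time $t$, starting from $A$. We identify sets with their indicator functions. A walker hops to each neighboring site at rate $h$, puts one offspring on each neighboring site at rate $b$, and puts offspring on both neighboring sites at once at rate $s$. Two walkers on the same site annihilate. The model of Ref.~\cite{KP} is
\begin{equation}\label{rates}
h=\tfrac12p,\qquad b=\tfrac12(1-p)(1-r),\qquad s=(1-p)r .
\end{equation}
Write $P(t)=\Prob(\eta_t^{\{0\}}\ne\emptyset)$ and
\begin{equation}
D=h+b+s,\qquad L=\frac Dh,\qquad \Lambda=\frac{bD^2}{h^3}=\frac{bL^3}{D}.
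\end{equation}

\medskip\noindent{\bf Theorem 1.} {\em Let $h,b>0$ and $s\ge0$.

(A) If $\Lambda<22^{-7}$, put $\gamma=2bL(1-22\Lambda^{1/7})$. Then
\begin{equation}\label{decay}
e^{-2bLt}\le P(t)\le 6L\,e^{-\gamma t}.
\end{equation}
Every finite population dies out almost surely. From any initial state, a given site is occupied at time $t$ with probability at most $3e^{-\gamma t}$.

(B) For each $\delta\in(0,1)$ there is a number $\Lambda_\delta$, depending only on $\delta$, such that the following holds when $\Lambda\ge\Lambda_\delta$. Every finite nonempty population survives with positive probability, and there is a translation-invariant stationary state of density at least $(1-\delta)/2$.}\medskip

We draw four consequences.

{\em The phase boundary.} For the rates (\ref{rates}) with $0<p<1$ and $0\le r<1$,
\[
\Lambda=\frac{(1-p)(1-r)\,[1+(1-p)r]^2}{p^3}.
\]
This is at most $4(1-r)/p^3$, and for $p\le1/2$ it is at least $(1-r)/(2p^3)$. Let $p_-(r)$ be the infimum of the values of $p$ giving extinction, and $p_+(r)$ the supremum of those giving survival. Theorem~1 yields absolute constants $c_1,c_2>0$ with
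\begin{equation}\label{law}
c_1(1-r)^{1/3}\le p_-(r)\le p_+(r)\le c_2(1-r)^{1/3}\qquad(0\le r<1).
\end{equation}
In particular, at any fixed $p<c_1$ the system is active for $r<1-(p/c_1)^3$ and absorbing for $1-(p/c_2)^3<r<1$. This is the second transition.

{\em The relaxation rate.} By Eq.~(\ref{decay}), the upper and lower limits of $-t^{-1}\ln P(t)$ as $t\to\infty$ both equal $2bL[1+O(\Lambda^{1/7})]$. At fixed $p$ and $r\to1$, both are asymptotic to
\begin{equation}\label{Gamma}
\frac{(1-p)(2-p)}{p}\,(1-r).
\end{equation}

{\em The cause of the second transition.} At fixed $h,b>0$, the parameter $\Lambda$ increases to infinity with $s$. Enough static two-offspring branching therefore always makes the system active. Along the line (\ref{rates}), activity is lost because the one-offspring rate goes to zero.

{\em Full reentrance.} Multiply $b$ in Eq.~(\ref{rates}) by a factor $\alpha$, and let $0<\alpha\le p\le1/2$. Then $\Lambda\le4\alpha/p$ at $r=0$, $\Lambda\ge\alpha/(16p^3)$ at $r=1/2$, and $\Lambda\to0$ as $r\to1$. So there are absolute constants $c_3,c_4>0$ such that, for
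\[
c_3\alpha\le p\le c_4\alpha^{1/3},
\]
the system is absorbing near $r=0$, active near $r=1/2$, and absorbing again near $r=1$. This range of $p$ is nonempty for small $\alpha$.

We now introduce the dual process $\xi_t$. Each elementary event is a linear map modulo 2. The transposes of a hop from $x$ to $y$, a birth from $x$ onto $y$, and a double birth from $x$ replace $\xi(x)$ by, respectively,
\[
\xi(y),\qquad \xi(x)+\xi(y),\qquad \xi(x)+\xi(x-1)+\xi(x+1)\pmod 2 .
\]
Let $\xi_t^B$ start from $B$ and evolve by these maps at the corresponding rates. Reading the Poisson events backward in time gives the standard relation~\cite{Grif,SS}
\begin{equation}\label{dual}
\Prob(|\eta_t^A\cap B|\text{ is odd})=\Prob(|A\cap\xi_t^B|\text{ is odd}),
\end{equation}
valid when $A$ or $B$ is finite. Summing over single sites and using translation invariance gives $\E|\eta_t^{\{0\}}|=\E|\xi_t^{\{0\}}|$.

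In $\xi_t$, a site whose two neighbors differ flips at rate $D$. The other transitions are
\begin{equation}\label{moves}
\begin{array}{lll}
010\to000&\text{at rate }2h&\text{(death)},\\
101\to111&\text{at rate }2(h+b)&\text{(filling)},\\
111\to101&\text{at rate }2b&\text{(splitting)}.
\end{array}
\end{equation}
Call a maximal interval of ones a {\em run} and a maximal interval of zeros a {\em gap}. Each wall between a run and a gap steps left and right at rate $D$. A step is {\em forbidden} exactly when it would delete a run or gap of length one. Static two-offspring branching thus does nothing but speed up the diffusion of walls. For $b=0$ the walls form the swapping annihilating random walk of Ref.~\cite{SS}; see also Refs.~\cite{Sud90,MSS}.

This picture suggests the exponent. Splitting and diffusion balance on the length $(D/b)^{1/3}$. Two adjacent walls annihilate before separating to a distance $x$ when $x\gg L$. The cube of the ratio of these two lengths is $\Lambda$. The next two sections supply the proof.

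We denote generators by $\cL$ and call $\cL F$ the drift of $F$. To compute a drift, we first count all wall steps as if they were allowed, and then subtract the formal contributions of the forbidden ones. We write $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$ and
\[
f_A(x)=(1-x/A)_+^2 .
\]
On $x\ge0$ the slope of $f_A$ lies in $[-2/A,0]$. Since $\Delta f_A(x)=\int_{-1}^1(1-|t|)f_A''(x+t)\,dt$,
\begin{equation}\label{fA}
0\le\Delta f_A\le 2/A^2,\qquad \Delta f_A(x)\ge1/A^2\quad\text{for }x\le A .
\end{equation}

\section{Static branching: The absorbing phase}

We prove Theorem 1(A). Let $\xi$ be finite, with $N$ ones and $K$ runs. Let $N_{010}$, $N_{101}$ and $N_{111}$ count the indicated patterns. The allowed wall steps give $N$ the drift $2D(N_{010}-N_{101})$. Adding the transitions (\ref{moves}), we obtain
\begin{align}
\cL N&=2(s+b)N_{010}-2sN_{101}-2bN_{111},\label{LN}\\
\cL K&=-2hN_{010}-2(h+b)N_{101}+2bN_{111}.\label{LK}
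\end{align}

The lower bound in Eq.~(\ref{decay}) follows quickly. Let $\bar\eta_t$ be the process with rates $(h,0,s)$ started from one walker. For its dual, $\cL[N+(s/h)K]=-4sN_{101}\le0$. Hence $\E|\bar\eta_t|\le1+s/h\le L$, in agreement with the exact solution in Ref.~\cite{ALR}. The original population stays odd until its first one-offspring event. By Jensen's inequality,
\[
P(t)\ge\E\exp\Big(-2b\int_0^t|\bar\eta_u|\,du\Big)\ge e^{-2bLt}.
\]

For the upper bound put
\[
k=\Lambda^{-1/7}>22,\qquad R=kL,\qquad S=k^2L .
\]
We add two corrections to a linear combination of $N$ and $K$. The first expresses the fact that a gap opened deep inside a run is usually filled again. The second takes care of short runs.

{\em First correction.} For a finite gap of length $g$ between runs of lengths $\lambda$ and $\lambda'$, let
\[
\psi=f_R(g)-f_{3R}(\lambda)-f_{3R}(\lambda'),\qquad \Phi=\sum_{\text{finite gaps}}\psi_+ .
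\]
We claim that
\begin{equation}\label{LPhi}
\cL\Phi\ge2b(1-2/R)N_{111}-4bRK-[\,2(h+b)+7D/R\,]N_{101}.
\end{equation}

An existing gap with $\psi\le0$ cannot contribute negatively. If $\psi>0$, then $g<R$ and $\lambda,\lambda'\ge4$, so neither adjacent run can die in one transition. We follow such a gap through each transition, using $\psi_+\ge\psi$ and $\psi\le1$.

(i) With all steps allowed, each of the three lengths changes by $+1$ and by $-1$ at rate $2D$. By Eq.~(\ref{fA}), the drift of $\psi$ is at least $2D(1-4/9)/R^2\ge D/R^2$.

(ii) Splitting an adjacent run changes $\psi$ only if the new adjacent run is shorter than $3R$. The resulting loss per unit time is at most $12bR$. This is covered by (i), because $12bR^3/D=12k^{-4}<1$.

(iii) If $g=1$, filling costs at most $2(h+b)$. Each of the two forbidden steps has formal increment at most $2/R+2/(3R)$, so together they cost at most $16D/(3R)$.

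(iv) If the gap beyond an adjacent run has length one, one more step is forbidden, at a cost of at most $2D/(3R)$. Filling that gap only raises $\psi$. A gap of length one plays this role for at most two other gaps.

Items (iii) and (iv) give the last term of Eq.~(\ref{LPhi}). Finally, splitting a run of length $\lambda$ creates a new gap with
\[
\psi=f_R(1)-f_{3R}(j)-f_{3R}(\lambda-1-j),\qquad 1\le j\le\lambda-2 .
\]
Since $f_R(1)\ge1-2/R$ and $\sum_{j\ge1}f_{3R}(j)\le R$, the new gaps give the first two terms. This proves the claim.

{\em Second correction.} Let $\Omega=\sum_{\text{runs}}\omega(\lambda)$, where $\omega=(L/k)(1-f_S)$. On $[0,\infty)$ the function $\omega$ is concave and nondecreasing, with $\omega(0)=0$, $\omega\le L/k$ and slope at most $2/k^3$. Let $K_s$ be the number of runs with $\lambda\le S$. For each of them,
\[
2D\Delta\omega(\lambda)\le-\frac{2D}{k^5L}=-2k^2bL^2,
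\]
and for the other runs $\Delta\omega\le0$.

The two forbidden steps of a run of length one add $2D\omega(1)\le4D/k^3$ to the drift. Deaths, and the absence of steps that would lengthen a run, only lower it. A filling raises $\Omega$ by at most $2/k^3$, by subadditivity, and a splitting raises it by at most $L/k$. Therefore
\begin{equation}\label{LOm}
\cL\Omega\le-2k^2bL^2K_s+\frac{4D}{k^3}(N_{010}+N_{101})+\frac{2bL}{k}N_{111}.
\end{equation}

{\em The Lyapunov function.} Define
\[
H=N+a_1K-a_2\Phi+\Omega,\qquad a_1=(1+1/k)L,\qquad a_2=a_1-1+(1-8/k)L .
\]
Note that $0<a_2\le2L$. For each gap, $\psi_+\le1-f_{3R}(\lambda)\le2\lambda/(3R)$, where $\lambda$ is the length of the run on its left. So $a_2\Phi\le N/2$, and
\begin{equation}\label{Hb}
\tfrac12N+LK\le H\le N+2LK\le N_{111}+4LK .
\end{equation}
Combine Eqs.~(\ref{LN})--(\ref{LOm}), using $hL=D$ and $b/h\le\Lambda$. The coefficients of the three patterns are bounded above as follows:
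\begin{align*}
N_{010}:&\quad -2h-2D/k+4D/k^3\le0,\\
N_{101}:&\quad -2D+2D(1+\Lambda)(1-8/k)+14D/k+4D/k^3\le0,\\
N_{111}:&\quad 2b\,[-(1-8/k)L+4/k+L/k]\le-2bL(1-13/k).
\end{align*}
The coefficient of $K$ is $4bRa_2\le8kbL^2$. With $\gamma=2bL(1-22/k)$ and Eq.~(\ref{Hb}), we find
\[
\cL H+\gamma H\le-\frac{18bL}{k}N_{111}+8(k+1)bL^2K-2k^2bL^2K_s .
\]
The right side is a sum over runs. A run with $\lambda\le S$ contributes at most $[8(k+1)-2k^2]bL^2<0$. A longer run has at least $k^2L/2$ interior sites, and contributes at most $[8(k+1)-9k]bL^2<0$. Hence $\cL H\le-\gamma H$.

Stopping when $N$ first exceeds a large value and applying Fatou's lemma gives $\E H(\xi_t^{\{0\}})\le H(\{0\})e^{-\gamma t}\le3Le^{-\gamma t}$. By Eq.~(\ref{Hb}),
\[
P(t)\le\E|\eta_t^{\{0\}}|=\E|\xi_t^{\{0\}}|\le6Le^{-\gamma t},\qquad
\Prob(\xi_t^{\{0\}}\ne\emptyset)\le3e^{-\gamma t}.
\]
The second bound and Eq.~(\ref{dual}) give the estimate on the occupation of a site. By linearity, $\eta_t^A$ is the sum modulo 2 of the processes $\eta_t^{\{x\}}$, $x\in A$, so every finite population dies out. This proves Theorem 1(A).

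\section{Static branching: The active phase}

We prove Theorem 1(B) by showing that large gaps of $\xi_t$ tend to close. We first give a survival criterion, which is used again in Sec.~V, and then verify it.

Let $M\ge8$ be a multiple of 4, and let $\mu$ be the probability distribution on $\Z$ proportional to $(1-x^2/M^2)_+^2$. It is symmetric and unimodal, and it satisfies
\begin{equation}\label{mu}
\mu\le\frac2M,\qquad|\mu(x+1)-\mu(x)|\le\frac C{M^2},\qquad|\Delta\mu|\le\frac C{M^3}
\end{equation}
with an absolute constant $C$. Unimodality also gives
\begin{equation}\label{tail}
\mu([z,\infty))\le M\mu(z)\qquad(z\ge0),
\end{equation}
and the mirror inequality for $z\le0$.

Configurations, runs and gaps may now be infinite. A gap $J$ has {\em mass} $G=\mu(J)$, and $\partial J$ denotes the set of occupied sites adjacent to it. Let $G_{\max}$ be the largest mass of a gap. For an integer $n\ge3$ define
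\[
V=\sum_J\mu(J)^n,\qquad \Xi=M\sum_J\mu(\partial J)\,\mu(J)^n .
\]
Then $G_{\max}^n\le V\le G_{\max}^{n-1}$.

\medskip\noindent{\bf Lemma.} {\em For each $\delta>0$ there is $n\ge3$ such that, for any $c,C>0$, the following holds for all $m\ge m_0(\delta,c,C)$ and all $M$ as above. Consider a translation-invariant process on $\{0,1\}^\Z$ with finite-range rates, in which each transition changes one site or two adjacent sites. Suppose that a function $U$ of the sites in $[-2M,2M]$ and a number $\nu>0$ satisfy
\begin{equation}\label{crit}
|U-V|\le C/m,\qquad \cL U\le\nu\,(C-c\,m\,\Xi).
\end{equation}
Then there is $T>0$ with the following two properties.

(a) If the origin is initially occupied, then with probability at least $1-\delta$ the process is nonempty at all times $jT$, $j=0,1,\dots$.

(b) If all sites are initially occupied, then for each even $j$ the interval $[-M,M]$ contains an occupied site at time $jT$ with probability at least $1-\delta$.}\medskip

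{\em Proof.} We use the following result on dependent oriented percolation (Ref.~\cite{Dur}, Theorem 4.1). Let the sites $(i,j)$, with $j\ge0$ and $i+j$ even, be randomly open or closed. There is $\theta=\theta(\delta)>0$ with this property. If any $q$ sites at mutual $\ell^\infty$ distances greater than 16 are all closed with probability at most $\theta^q$, then with probability at least $1-\delta$ an infinite open path with steps $(\pm1,1)$ starts at $(0,0)$. Choose $n\ge3$ such that $\frac53(\frac23)^n\le\theta/2$.

Suppose $G_{\max}\le9/10$, and take a gap of mass $G$. One side of it, say the left, has mass at least $1/20$. At its left neighbor $z$ we have $\mu((-\infty,z])\ge1/20$ and $\mu([z,\infty))\ge G$. Equation~(\ref{tail}) or its mirror image gives $M\mu(z)\ge G/20$. Since $G^{n+1}\ge m^{-1/2}G^n-m^{-n/2}G$ and the masses sum to at most one,
\[
m\,\Xi\ge\frac m{20}\sum_J\mu(J)^{n+1}\ge\frac{\sqrt m\,V-1}{20}.
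\]
Put $\tilde U=U+C/m$, so that $V\le\tilde U\le V+2C/m$. With $c'=c/20$ and $C'=C+c'+2Cc'$, we obtain
\begin{equation}\label{lin}
\cL\tilde U\le\nu\,(C'-c'\sqrt m\,\tilde U)\qquad\text{whenever }G_{\max}\le9/10 .
\end{equation}

Let $A(t)=(10/9)^n\exp(c'\sqrt m\,\nu t)$, and define $T$ by $A(T)=10^n$. For $0\le t\le T$ set
\[
\Theta(t)=\min\Big\{1,\ A(t)\tilde U+C'\nu\int_t^TA(u)\,du\Big\}.
\]
Where $\Theta<1$ we have $G_{\max}<9/10$, and Eq.~(\ref{lin}) gives $(\partial_t+\cL)\Theta\le0$. Where $\Theta=1$ the function is at its maximum, so the same inequality holds for almost every $t$. Moreover, $\Theta(T)=1$ if $G_{\max}>1/10$. If $G_{\max}\le3/5$ and $m$ is large, then
\[
\Theta(0)\le\frac53\Big(\frac23\Big)^n+\Big(\frac{10}9\Big)^n\frac{2C}m+\frac{10^nC'}{c'\sqrt m}\le\theta .
\]

Let $\Theta^i$ and $G^i_{\max}$ be the translates of these functions by $iM/4$. If a finite set of indices has mutual distances greater than 16, no transition changes two of the corresponding $\Theta^i$. Their product is therefore a nonnegative supermartingale.

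Call $(i,j)$ {\em ready} if $G^i_{\max}\le3/5$ at time $jT$. Call it {\em closed} if it is ready and $G^i_{\max}>1/10$ at time $(j+1)T$, and {\em open} otherwise. Given the history up to time $jT$, the product supermartingale shows that $q$ separated sites in row $j$ are all closed with probability at most $\theta^q$. Conditioning row by row gives the hypothesis of the percolation theorem.

A translation by $M/4$ changes the mass of an interval by at most $(M/4)(2/M)=1/2$. Hence, if $(i,j)$ is ready and open, both $(i\pm1,j+1)$ are ready. Also, the window of a ready site contains an occupied site. An occupied origin makes $(0,0)$ ready, which proves (a).

For (b), reverse the order of rows $0,\dots,j$ and declare all later rows open. The percolation theorem applies to this field as well. With probability at least $1-\delta$, an open path therefore joins row $0$ to $(0,j)$. All sites of row $0$ are ready, so $(0,j)$ is ready. \hfill$\square$\medskip

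We now verify Eq.~(\ref{crit}) for $\xi_t$. From here on, $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line. Let $m$ be a multiple of 4, and put
\[
\ell=2+\big\lfloor\tfrac14(D/b)^{1/3}\big\rfloor,\qquad M=m\ell,\qquad\nu=D/M^2 .
\]
Since $D\ge b$, we have $\ell\le\frac94(D/b)^{1/3}$, and thus $hM/D\le\frac94m\Lambda^{-1/3}$. Once $n$ and $m$ are fixed, we can therefore arrange
\begin{equation}\label{small}
hM\le c_0D
\end{equation}
by taking $\Lambda$ large. Here $c_0\le1/4$ is a small constant, depending only on $n$, that is chosen below. The definition of $\ell$ and Eq.~(\ref{small}) give
\begin{equation}\label{ell}
b\ell^3\ge D/64,\qquad 2(h+b)(\ell-2)\le D,\qquad 2(h+b)\ell\le5D .
\end{equation}

For a gap, let $\hat G$ be its mass after one site is added at each end. Then $\hat G\le1$ and $\sum_J\hat G\le2$. So errors of size $O(\nu\hat G)$ per gap add up to $O(\nu)$. We also have $D\sum_x\mu(x)^n\le4\nu$. For a run of length one at $z$, let $G_-$ and $G_+$ be the masses of the adjacent gaps, and define
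\[
\Pi=D\sum_{\text{runs }\{z\}\text{ of length one}}\mu(z)\,(G_-^{n-1}+G_+^{n-1}).
\]

{\em Drift of $V$.} The two steps of the wall at the left end of a gap $[z+1,y]$ contribute
\[
D\big[(G+\mu(z))^n+(G-\mu(z+1))^n-2G^n\big]=O(\nu\hat G),
\]
by Taylor's formula and Eq.~(\ref{mu}). The right end is similar. Splittings, and the forbidden steps at gaps of length one, add at most $CD\sum_x\mu(x)^n$. Fillings lower $V$.

At a run of length one, each forbidden step would have increased $V$ by at least $n\mu(z)G_\pm^{n-1}$. Removing these steps contributes at most $-n\Pi$.

It remains to consider the death of such a run. By symmetry let $z\ge0$, and write $w=\mu(z)$. Equation~(\ref{tail}) gives $G_++w\le Mw$. The increase of $V$ is therefore at most
\[
(G_-+G_++w)^n-G_-^n\le CMw\,(G_-^{n-1}+G_+^{n-1}+w^{n-1}).
\]
Deaths occur at rate $2h$. If $c_0$ is small enough, they contribute at most $\Pi+C\nu$ in total. Hence
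\begin{equation}\label{LV}
\cL V\le-\Pi+C\nu .
\end{equation}

{\em A correction at the ends of the gaps.} Equation~(\ref{LV}) gives a negative drift only at runs of length one. To spread it over all runs, we add a function of the configuration just behind each wall, a device familiar from bounds based on edge speeds~\cite{Sud98}.

For a run of length $\lambda$ that ends at $z$ and is followed by the gap $[z+1,y]$ of mass $G$, put
\[
Q=Q(z,y)=\mu(z)G^n,\qquad\chi(\lambda)=\ell f_\ell(\lambda),\qquad W_+=\sum_{\text{runs}}Q\,\chi(\lambda).
\]
Let $W_-$ be the mirror image of $W_+$, and $W=W_++W_-$. Then $0\le W\le4/m$, and $W$ depends only on the sites in $[-M-\ell,M+\ell]$. We claim that
\begin{equation}\label{LW}
\cL W_+\ge\frac D{256\,\ell}\sum_{\text{runs}}Q-C\Pi-C\nu .
\end{equation}

We follow each term by its wall at $z$, and discard newly created terms, which are nonnegative. By Eq.~(\ref{mu}), the first differences of $Q$ in $z$ or $y$ are $O(\hat G/M^2)$, and its second differences in $z$ or in $y$ are $O(\hat G/M^3)$. Also $0\le\chi\le\ell\le M$, and the increments of $\chi$ lie in $[-2,0]$.

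First let $\lambda\ge2$. The steps of the three walls involved, together with splittings of the run, give the drift
\begin{equation}\label{main}
Q\Big[2D\Delta\chi(\lambda)+2b\sum_{j=1}^{\lambda-2}\big(\chi(j)-\chi(\lambda)\big)\Big]+O(\nu\hat G).
\end{equation}
Both terms in the bracket are nonnegative. For $\lambda\le\ell$, the first is at least $2D/\ell$. For $\lambda>\ell$, including $\lambda=\infty$, the second equals
\[
\tfrac13b(\ell-1)(2\ell-1)\ge\tfrac14b\ell^2\ge\frac D{256\,\ell}.
\]
Three situations require a correction to Eq.~(\ref{main}).

(i) The gap $[z+1,y]$ has length one. The two forbidden steps would set $Q$ to zero, so removing them raises the drift. Filling this gap costs at most $2D\ell Q=O(\nu G)$.

(ii) The next run has length one. Put $w=\mu(y+1)$. The forbidden step $y\to y+1$ costs at most
\[
D\ell\mu(z)\big[(G+w)^n-G^n\big]\le CDw\,(G^{n-1}+w^{n-1}).
\]
These costs sum to at most $C\Pi+C\nu$. The death of that run can only increase $Q$.

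(iii) The gap preceding the run has length one. If $\lambda\ge\ell$, nothing changes. If $\lambda<\ell$, removing the forbidden step $\lambda\to\lambda+1$ gains at least $DQ(\ell-\lambda)/\ell$, while filling loses at most $2(h+b)Q(\ell-\lambda)^2/\ell$. Since $\lambda\ge2$, Eq.~(\ref{ell}) shows that the net effect is nonnegative.

Now let $\lambda=1$. The steps of $y$, and cases (i) and (ii), are estimated as before. The outward step of the left wall costs at most $2DQ$. The death of the run and the filling of the preceding gap cost at most $4(h+b)\ell Q\le10DQ$. For the step $z\to z+1$ we use
\begin{align*}
Q(z+1,y)&\ge Q-n\mu(z)\mu(z+1)G^{n-1}-\big(\mu(z)-\mu(z+1)\big)_+G^n\\
&\ge Q-\frac CM\,\mu(z)G^{n-1}.
\end{align*}
The second line holds because $\mu(z)>\mu(z+1)$ only for $z\ge0$, where $G\le M\mu(z)$. This step therefore costs at most $CD\mu(z)G^{n-1}$.

Since $Q\le\mu(z)G^{n-1}$, all these losses are covered by $C\Pi$. So is the part of the first sum in Eq.~(\ref{LW}) that comes from runs with $\lambda=1$. This proves Eq.~(\ref{LW}).

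{\em Conclusion.} Take $U=V-\kappa W$, with $\kappa>0$ small and depending only on $n$. In Eqs.~(\ref{LV}) and (\ref{LW}) and the mirror image of the latter, the terms in $\Pi$ then have a nonpositive sum. We obtain
\[
\cL U\le-\frac{cD}{\ell M}\,\Xi+C\nu=\nu\,(C-c\,m\,\Xi),
\]
which is Eq.~(\ref{crit}). The order of choices is $\delta$, then $n$, then $m$, and finally $\Lambda_\delta$ to ensure Eq.~(\ref{small}). None of these choices depends on the rates.

Part (b) of the Lemma, translation invariance and Eq.~(\ref{dual}) give, for all even $j$,
\[
P(jT)\ge\Prob\big(|\eta_{jT}^{\{0\}}|\text{ is odd}\big)=\Prob\big(\xi_{jT}^{\Z}(0)=1\big)\ge\frac{1-\delta}{2M+1}.
\]
Thus a single walker survives with positive probability. Any finite nonempty population can reach a single walker: one birth makes it odd if necessary, and hops then remove pairs. So it too survives with positive probability.

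Finally, start $\eta_t$ from the product measure of density $1/2$. For finite $B$, Eq.~(\ref{dual}) gives
\[
\Prob(|\eta_t\cap B|\text{ is odd})=\tfrac12\Prob(\xi_t^B\ne\emptyset).
\]
The right side is monotone in $t$, and these probabilities determine the law of $\eta_t$. The law therefore converges to a translation-invariant stationary state. By part (a) of the Lemma, its density is at least $(1-\delta)/2$. This proves Theorem 1(B).

\section{The BAW model with one and two offspring: Dynamic branching}

Keep $h$ and $b$ as in Eq.~(\ref{rates}). A walker at $x$ now puts two offspring on $\{x+1,x+2\}$ at rate $d=(1-p)r/2$, and on $\{x-1,x-2\}$ at the same rate. Survival at small $p$ is known for $r=0$~\cite{BG} and $r=1$~\cite{SS}. The Lemma gives it uniformly in $r$.

\medskip\noindent{\bf Theorem 2.} {\em For each $\delta>0$ there is $p_\delta>0$ such that, for all $p\le p_\delta$ and all $r\in[0,1]$, every nonempty population survives with probability at least $1-\delta$.}\medskip

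{\em Proof.} We apply the Lemma to the walkers themselves, with $M=m$ and $\nu=M^{-2}$. Let $p\le1/2$, so that $1/4\le b+d\le1/2$. Define $Q$ and $W$ as in Sec.~IV, but with $\chi(\lambda)=\mathbf 1_{\{\lambda=1\}}$. In the definition of $\hat G$, add two sites at each end. Let $\cL_0$ be the branching part of the generator.

A branching event leaves the parent in place. A gap of length at least three therefore persists, with one end moved by at most two sites. Such gaps never merge. Shorter gaps have mass $O(1/M)$, and only $O(M)$ events can change their terms. They contribute $O(M^{-2})$ to all the sums below.

Take a gap of length at least three, with left neighbor $z$. Only parents at $z$, $z-1$ and $z-2$ can move this end. Adding their contributions gives its mean velocity $v$ into the gap:
\[
\begin{array}{c|cccc}
(\eta(z-2),\eta(z-1))&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
v&b+2d&b+d&3d&d
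\end{array}
\]
Thus $v\ge d+b\mathbf 1_{\{\lambda=1\}}$. By Taylor's formula, this end contributes $-n\mu(z)G^{n-1}v+O(\hat G/M^2)$ to $\cL_0V$. With sums running over both ends of all gaps, it follows that
\[
\cL_0V\le-(b+d)\sum_{\lambda=1}Q-d\sum_{\lambda\ge2}Q+CM^{-2}.
\]

Each event changes a given $Q$ by $O(\hat G/M^2)$, and the events affecting a given term have bounded total rate. If $\lambda\ge2$, the walker at $z$ annihilates its neighbor at $z-1$ by a single birth at rate $b$. This changes $\chi$ from $0$ to $1$ and leaves $Q$ unchanged. Hence
\[
\cL_0W\ge b\sum_{\lambda\ge2}Q-C\sum_{\lambda=1}Q-CM^{-2}.
\]
Since $b+d\ge1/4$, the function $U=V-\kappa W$, with $\kappa$ small, satisfies $\cL_0U\le M^{-2}(C-c\,m\,\Xi)$ uniformly in $r$.

The function $U$ is bounded by a constant and depends on $O(M)$ sites. Hopping therefore adds at most $CpM$ to its drift, and Eq.~(\ref{crit}) holds for $p\le M^{-3}$. Part (a) of the Lemma completes the proof. \hfill$\square$\medskip

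At every sufficiently small $p>0$, the static model thus passes from an active phase to the vacuum as $r$ increases, while the dynamic model survives for all $r$. This establishes the contrast between the two branching rules that was observed in Ref.~\cite{KP}.

\section{Summary}

For static branching, the parameter $\Lambda=b(h+b+s)^2/h^3$ determines the phase up to constant factors. This proves the second transition of the Kwon--Park model and shows that its phase boundary is of order $(1-r)^{1/3}$. It also gives the relaxation rate (\ref{Gamma}) and a rigorous vacuum--active--vacuum sequence when one-offspring branching is slow. With dynamic branching, the second transition is absent at small $p$.

Our constants are far from optimal. They do not establish the first, vacuum-to-active transition for the unmodified rates (\ref{rates}), which still rests on simulation. We have not proved that $p_-(r)=p_+(r)$, nor that $p_\pm(r)/(1-r)^{1/3}$ converges as $r\to1$. The critical points tabulated in Ref.~\cite{KP} correspond to values of $\Lambda$ falling from about $730$ at $r=0$ to about $75$ at $r=0.95$. An estimate of the amplitude would therefore need data closer to $r=1$.

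\end{document}
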